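\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sd}{\mathsf{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\newtheorem{rmk}{Remark}
\allowdisplaybreaks

\begin{document}

\title{A linear sequence-length barrier for Bayesian phylogenetic tree reconstruction}
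\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Bayesian tree reconstruction with standard priors can fail on trees which are easy to reconstruct, even when the model is correct.
Consider the Kimura two-parameter model with an exponential or compound Dirichlet prior on branch lengths.
For every $\eps>0$ we construct a fixed infinite tree whose restriction to $n$ leaves is recovered by a distance method from $n^\eps$ sites, yet has vanishing posterior probability at every sequence length between $n^\eps$ and $n$.
On a related class of trees a distance method needs only $(\log n)^{O(1)}$ sites, while the posterior given $n(\log n)^2$ sites can put probability tending to one on a false quartet.
We prove that $n(\log n)^{O(1)}$ sites suffice on this class, so the sequence-length requirement of the posterior is linear up to logarithmic factors.
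We also obtain a linear lower bound for the Kingman coalescent prior, with a known mutation model and trees of bounded height.
\end{abstract}

\section{Introduction}

A phylogenetic tree on $n$ taxa is usually inferred from an alignment of $k$ sites.
In many data sets $n$ is comparable to $k$, or larger.
A basic measure of a reconstruction method is therefore its \emph{sequence-length requirement}: how fast $k$ must grow with $n$ for the method to succeed.
\citet{essw} showed that distance methods need only a power of $\log n$ sites on trees in which no edge is far from the leaves.
\citet{rochsly} showed that maximum likelihood needs $O(\log n)$ sites when branch lengths are discretized and short enough.

Much less is known about the Bayesian posterior.
\citet{steel} proved that it is consistent for the topology when $n$ is fixed.
\citet{kkk} allowed $n$ to grow and branch lengths to be unbounded.
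They treated the Kingman coalescent prior and the uniform prior with exponential branch lengths, under the condition $\log k\gtrsim n^2$.
They expected that this condition could be much improved, and pointed to maximum likelihood as a guide.
Since the posterior uses the full likelihood, one might hope that it never needs much more data than a distance method.

Our contribution is to disprove this, and to find the correct order of the requirement on a natural class of trees.
We work mainly with the model of \citet{kimura}, the simplest standard model with a free parameter, and with a class of priors that includes the exponential and compound Dirichlet priors of \texttt{MrBayes} \citep{ronquist,rannala}.
\begin{itemize}
\item The posterior is inconsistent on a fixed infinite tree, with a fixed substitution parameter, throughout the range $n^\eps\le k\le n$. A distance method is consistent in the same range (Corollary~\ref{cor:fixed}).
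\item On a class of trees for which $(\log n)^{O(1)}$ sites suffice, the requirement of the posterior is $n$ up to logarithmic factors. Just below that threshold, the posterior can be asymptotically certain of a false quartet (Corollary~\ref{cor:sharp}).
\item Under the Kingman prior and a known rate matrix, which is the setting of \citet[Corollary~1]{kkk}, the posterior fails with linearly many sites on trees that single linkage clustering recovers from $O(\log^3n)$ sites (Theorem~\ref{thm:kingman}).
\end{itemize}

The cause is that a prior penalizes each of the $2n-3$ edges, while a parameter shared by all of them may be informed by only $O(k)$ observations.
In our main example most edges are saturated with transitions, so the data determine only their numbers of transversions.
The prior shortens all these edges at once by lowering the transition/transversion ratio.
The wrong ratio then causes long-branch attraction among four closely related taxa elsewhere in the tree.

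Parts of this mechanism are known in isolation.
Branch-length priors can distort estimates of tree length \citep{brown,rannala}, and \citet{schwartzmueller} studied their effect on the transition/transversion ratio by simulation.
Misspecified models can mislead likelihood methods on the quartets of \citet{felsenstein}; see \citet{gautlewis}.
The Bayesian biases studied by \citet{kolaczkowski}, \citet{susko} and \citet{yangzhu} concern a fixed number of taxa, with unresolved trees or wrong models.
The inconsistency found by \citet{rnw} concerns a growing number of loci.
We know of no earlier proof that the posterior can be inconsistent for a resolved tree, under the correct model, while other methods succeed.
The phenomenon is related to those of \citet{neymanscott} and \citet{freedman}.

Section~\ref{sec:prelim} sets out the model and three tools.
Section~\ref{sec:results} states our general theorems, Section~\ref{sec:examples} treats specific priors, and Section~\ref{sec:discussion} discusses limitations.
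The proofs are in Sections~\ref{sec:proofs} and~\ref{sec:technical}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $c$ and $C$ are positive constants which may change from line to line.
They do not depend on $n$, $k$ or the true parameter unless we say so.
\emph{With high probability} means with probability tending to one as $n\to\infty$, under the data-generating law.

\subsection{Trees and a model of evolution}

Let $\TTT_n$ be the set of unrooted binary trees with $n$ labeled leaves.
Each has $N=2n-3$ edges, and $|\TTT_n|\le(2n)^n$.
A tree \emph{displays} the quartet $ij|lm$ if its paths from $i$ to $j$ and from $l$ to $m$ are disjoint.
A parameter is a triple $\theta=(T,\bfx,\kappa)$ with $T\in\TTT_n$, branch lengths $\bfx\in(0,\infty)^N$, and transition/transversion ratio $\kappa>0$.
We write $|\bfx|$ for the total length, and $d_{ij}$ for the length of the path between leaves $i$ and $j$.

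Identify the four nucleotides with the group $H=\mathbb Z_2^2=\{0,\tau,\nu_1,\nu_2\}$, so that adding $\tau$ is a transition and adding $\nu_1$ or $\nu_2$ is a transversion.
At each site an arbitrary root receives a uniform allele.
Mutations occur along edges at rate one, and each adds an independent element with law
\[
q_\kappa(\tau)=\frac{\kappa}{\kappa+2},\qquad q_\kappa(\nu_1)=q_\kappa(\nu_2)=\frac1{\kappa+2}.
\]
The case $\kappa=1$ is the Jukes--Cantor model.
The increments along different edges are independent.
On an edge of length $x$ the increment has law $K_x=K^\kappa_x$ given by
\begin{equation}\label{eq:kernel}
K_x(\nu_i)=\frac{1-e^{-\gamma x}}4,\quad
K_x(0)=\frac{1+e^{-\gamma x}+2e^{-\gamma'x}}4,\quad
K_x(\tau)=\frac{1+e^{-\gamma x}-2e^{-\gamma'x}}4,
\end{equation}
where $\gamma=4/(\kappa+2)$ and $\gamma'=2(\kappa+1)/(\kappa+2)$.
If $\kappa\ge1$ then $\gamma\le4/3\le\gamma'$.
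The following consequences of \eqref{eq:kernel} hold uniformly in $\kappa\ge1$ and $g\ne0$:
\begin{equation}\label{eq:facts}
K_x(0)\ge\tfrac14,\qquad K_x(g)\ge c\,q_\kappa(g)\min\{x,1\},\qquad K_x(g)=xq_\kappa(g)(1+O(x))\ \text{ for }x\le1.
\end{equation}
We will also use that $q_{\kappa_0}\le3q_\kappa$ when $1\le\kappa\le\kappa_0$.

The data $\bfa$ consist of the leaf alleles at $k$ independent sites, generated by $\theta_0=(T_0,\bfx_0,\kappa_0)$.
We write $P_\theta$ for their law under $\theta$, and $\gamma_0$ for the value of $\gamma$ at $\kappa_0$.
Let $\chi_1$ be the nontrivial character of $H$ with $\chi_1(\tau)=1$, which distinguishes purines from pyrimidines, and let $\chi_2$ be either of the other two.
The \emph{correlations} $\rho^{(l)}_{ij}(\theta)=\bbE_\theta[\chi_l(a_i-a_j)]$ between the alleles at leaves $i$ and $j$ are
\[
\rho^{(1)}_{ij}(\theta)=e^{-\gamma d_{ij}},\qquad \rho^{(2)}_{ij}(\theta)=e^{-\gamma'd_{ij}}.
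\]
Their empirical versions are denoted by $\hat\rho^{(l)}_{ij}$.

\subsection{A class of priors}

\begin{asm}\label{asm:prior}
Under the prior $\Pi$, the variables $T$, $\bfx$ and $\kappa$ are independent.
The topology is uniform, $\bfx$ has density $G_n(|\bfx|)$, and $\kappa$ has density $w$.
There are constants $\lambda,\Lambda>0$, independent of $n$, such that
\begin{enumerate}
\item[(i)] $-(\log G_n)'(L)\ge\lambda$ for all $L>0$, and $-(\log G_n)'(L)\le\Lambda$ for $L\ge n/2$;
\item[(ii)] $G_n(n/2)\ge e^{-\Lambda n\log n}$, and $w(\kappa)\ge e^{-\Lambda\kappa^2}$ for $\kappa\ge1$.
\end{enumerate}
\end{asm}

Such a prior has full support.
Since $G_n$ decreases and is a probability density, $G_n(n/2)\le N!/(n/2)^N\le4^N$.
Together with (i) and (ii), this gives
\begin{equation}\label{eq:tails}
G_n(L)\ge e^{-\Lambda(n\log n+L)}\quad(L>0),\qquad
\Pi(|\bfx|\ge L)\le e^{Cn-\lambda L/2}\quad(L\ge n/2).
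\end{equation}

\subsection{Tests, evidence, and a distance method}

For a set $B$ of parameters let
\[
Z(B)=\int_B\frac{P_\theta(\bfa)}{P_{\theta_0}(\bfa)}\,\Pi(\rmd\theta).
\]
The posterior $\Pi(B\mid\bfa)$ is proportional to $Z(B)$.
We write $Z(T_0)$ when $B$ consists of all parameters with topology $T_0$.
Our first two lemmas hold for any prior, and follow the scheme of \citet{schwartz} and \citet{ggv}.
Call a pair of leaves \emph{$h$-mismatched} under $\theta$ if $|\rho^{(l)}_{ij}(\theta)-\rho^{(l)}_{ij}(\theta_0)|\ge h$ for some $l\in\{1,2\}$.

\begin{lem}\label{lem:test}
Suppose that each $\theta\in B$ has at least $J$ pairs which are $h$-mismatched and are joined by edge-disjoint paths in the tree of $\theta$.
Then $Z(B)\le n e^{-Jkh^2/8}$ with probability at least $1-1/n-2n^2e^{-kh^2/8}$.
\end{lem}

\begin{lem}\label{lem:evidence}
Let $U$ be a set of parameters with topology $T_0$ such that $\sum_e\chi^2(K^{\kappa_0}_{x_{0,e}}\,\|\,K^\kappa_{x_e})\le D$ for all $\theta\in U$, where $\chi^2$ is the chi-squared divergence.
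Then $Z(U)\ge\Pi(U)e^{-kD}/n$ with probability at least $1-1/n$.
\end{lem}

We compare the posterior with the following distance method, which uses no information about $\theta_0$.
Let $\hat T$ be the topology of any parameter that minimizes $\max_{i,j}|\hat\rho^{(1)}_{ij}-\rho^{(1)}_{ij}(\theta)|$ to within $1/k$.

Say that a tree has \emph{depth at most two} if, after any edge is deleted, each of its endpoints is within two edges of a leaf.
For $R\ge3$, let $\calC_n(R)$ be the class of parameters $\theta_0$ such that $T_0$ has depth at most two, $1\le\kappa_0\le\log n$, and
\[
1/R\le\gamma_0x_{0,e}\le\log R\qquad\text{for every edge }e.
\]

\begin{lem}\label{lem:separation}
Let $\theta_0\in\calC_n(R)$.
If $\max_{i,j}|\rho^{(1)}_{ij}(\theta)-\rho^{(1)}_{ij}(\theta_0)|\le R^{-9}/8$, then $\theta$ has topology $T_0$.
Consequently, $\hat T=T_0$ with high probability if $k\ge CR^{18}\log n$.
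\end{lem}

\begin{rmk}
Lemma~\ref{lem:separation} is a version of the short quartet argument of \citet{essw}.
Their dyadic closure method, applied to the purine/pyrimidine sequences, achieves a bound of the same form in polynomial time.
\end{rmk}

\section{Consistency and inconsistency of posteriors on trees}\label{section:results}\label{sec:results}

We begin with an upper bound which makes no assumption on the true tree.

\begin{thm}\label{thm:upper}
Suppose Assumption~\ref{asm:prior} holds and $\kappa_0\ge1$.
For a sufficiently large constant $C$, let
\[
\eps_k^2=\frac{C\,(n\log(nk)+|\bfx_0|+\kappa_0^2)}{k}.
\]
With probability at least $1-2/n$,
\[
\Pi\Big(\max_{i,j,l}\big|\rho^{(l)}_{ij}(\theta)-\rho^{(l)}_{ij}(\theta_0)\big|\ge\eps_k\;\Big|\;\bfa\Big)\le e^{-n}.
\]
On the same event, $\Pi(T_0\mid\bfa)\ge1-e^{-n}$ if $\theta_0\in\calC_n(R)$ and $\eps_k\le R^{-9}/8$.
\end{thm}

Compared with Lemma~\ref{lem:separation}, this costs a factor of about $n$.
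Our main result is that the factor is necessary.

Given $A$, $\kappa_0$ and $p\in(0,1)$, define an infinite tree as follows.
Take a path $u_1,u_2,\dots$, and join leaf $i$ to $u_i$.
Give this pendant edge and the edge $u_iu_{i+1}$ the length
\[
t_i=A\log(i/p)+1/\gamma_0 .
\]
Next take the rooted tree $((\sa,\sbb),(\scc,\sd))$ on four further leaves, which form the set $F$.
Its pendant edges at $\sa$ and $\scc$ have length $p$, and its other four edges have length $p^5$.
Join its root to $u_1$ by a \emph{stem} of length $4\log(1/p)/\gamma_0$.
Let $\theta_n(\kappa_0,p)$ be the parameter with ratio $\kappa_0$ whose tree is the restriction to $F$ and the \emph{bulk} $\{1,\dots,m\}$, where $m=n-4$.

\begin{thm}\label{thm:lower}
Suppose Assumption~\ref{asm:prior} holds.
There are constants $A,C_0,c_0>0$ with the following property.
Let $A\le\kappa_0\le\log n$ and $1/n\le p\le c_0\kappa_0^{-4}$, and put
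\[
s=1+\frac{8A\log n}{\kappa_0},\qquad R=e^{2s}p^{-6}\log n.
\]
Then $\theta_0=\theta_n(\kappa_0,p)$ belongs to $\calC_n(R)$.
If $R^{19}\le k\le n/p$, then with high probability:
\begin{enumerate}
\item[(a)] $\hat T=T_0$;
\item[(b)] $\Pi(T_0\mid\bfa)\le2e^{-kp^3}$, and $T_0$ is not a most probable topology under the posterior;
\item[(c)] if also $k\ge C_0e^{10s}n\log n$, then
\[
\Pi(T\text{ displays the false quartet }\sa\scc|\sbb\sd\mid\bfa)\ge1-3e^{-kp^3}.
\]
\end{enumerate}
\end{thm}

When $k$ is much smaller than $n$, the posterior has more parameters than there are sites, and we do not describe it in full.
Instead we show that the bulk forces $\kappa\le\kappa_0/2$, and then compare topologies on $F$ conditionally on all bulk parameters.

\section{Examples}\label{sec:examples}

\subsection{Exponential and compound Dirichlet priors}

Independent exponential branch lengths of rate $\lambda$ give $G_n(L)=\lambda^Ne^{-\lambda L}$.
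The compound Dirichlet prior of \citet{rannala}, with a $\operatorname{Gamma}(\alpha,\lambda)$ total length split uniformly among the edges, gives
\[
G_n(L)=\frac{(N-1)!\,\lambda^\alpha}{\Gamma(\alpha)}L^{\alpha-N}e^{-\lambda L},
\qquad -(\log G_n)'(L)=\lambda+\frac{N-\alpha}{L}.
\]
For all fixed hyperparameters, both priors satisfy Assumption~\ref{asm:prior} once $n$ is large.
The condition on $w$ holds for gamma and log-normal priors on $\kappa$, and for beta priors on $\kappa/(1+\kappa)$.
The next two corollaries hold for every prior satisfying the assumption.

\begin{cor}\label{cor:fixed}
For every $\eps>0$ there are a ratio $\kappa_0$, an infinite-leaf tree, and a constant $c>0$, none depending on $n$, with the following property.
Let the data be generated by the restriction to $n$ leaves, with $n^\eps\le k\le n$.
Then with high probability $\hat T=T_0$, but $\Pi(T_0\mid\bfa)\le2e^{-ck}$.
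\end{cor}

\begin{cor}\label{cor:sharp}
Let $\calC_n=\calC_n((\log n)^{32})$.
There is a constant $C$ such that the following hold, with convergence in probability.
\begin{enumerate}
\item[(a)] If $k\ge(\log n)^C$, then $\hat T=T_0$ with high probability, uniformly over $\theta_0\in\calC_n$.
\item[(b)] If $k\ge n(\log n)^C$, then $\Pi(T_0\mid\bfa)\to1$, uniformly over $\theta_0\in\calC_n$.
\item[(c)] There are $\theta_0\in\calC_n$ for which $\Pi(T_0\mid\bfa)\to0$ whenever $(\log n)^C\le k\le n(\log n)^5$.
If $n(\log n)^2\le k\le n(\log n)^5$, the posterior probability of a fixed false quartet tends to one.
\end{enumerate}
\end{cor}

\subsection{Kingman coalescent prior}

Now fix $\kappa=\kappa_0=1$ and consider rooted, ultrametric trees, parametrized by their topology and node heights.
If $Y(u)$ is the number of lineages at height $u$, the prior of \citet{kingman} has density
\[
\exp\Big(-\int_0^\infty\binom{Y(u)}2\,\rmd u\Big).
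\]
Here no free substitution parameter is needed, because the prior already couples all edges which coexist in time.

\begin{thm}\label{thm:kingman}
For every $K\ge3500$ there are constants $c,C>0$ and a sequence of ultrametric trees, of height at most $C$ and with all edges longer than $c/\log n$, such that with high probability:
\begin{enumerate}
\item[(a)] single linkage clustering by the correlations $\hat\rho^{(1)}_{ij}$ returns $T_0$ if $k\ge C\log^3n$;
\item[(b)] under the Kingman prior, $\Pi(T_0\mid\bfa)\le e^{-cn}$ if $3500n\le k\le Kn$.
\end{enumerate}
\end{thm}

\section{Discussion}\label{sec:discussion}

Guarantees of logarithmic order do not carry over from other methods to the posterior under standard priors.
In the worst case over $\calC_n$, the posterior needs about as many sites as there are taxa.
In Corollary~\ref{cor:fixed} the four taxa in $F$ form a fixed problem, to which classical consistency applies if they are analyzed alone.
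The error is caused by adding more taxa, all of them correctly modeled.

Our lower bounds are worst-case and asymptotic.
The constants are large, and so is the ratio $\kappa_0$ in Corollary~\ref{cor:fixed}.
The trees are atypical for the prior, as they must be: on average over the prior, no estimator recovers the topology more often than the posterior mode.
The same would not be needed of a frequentist guarantee, which has to hold at every true tree in its class.

Several questions remain open.
Assumption~\ref{asm:prior} excludes priors with a heavy-tailed total length, such as those obtained by placing a diffuse hyperprior on $\lambda$.
Theorem~\ref{thm:kingman} keeps the population size fixed, and we have not proved a matching upper bound for it.
We do not know whether such hyperpriors restore a polylogarithmic requirement on $\calC_n$.
Nor do we determine the requirement of the exponential prior when the rate matrix is known.

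\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:upper}}

Let $U$ be the set of parameters with topology $T_0$, with $\kappa\in[\kappa_0,\kappa_0+1/k]$, and with
\[
x_e-(1+1/k)x_{0,e}\in[0,1/k]\qquad\text{for all }e.
\]
The numbers of mutations of the three types on edge $e$ are independent Poisson variables with means $x_eq_\kappa(g)$.
On $U$ each mean is at least its true value, and the total excess is $x_e-x_{0,e}$.
Hence $K^\kappa_{x_e}\ge e^{-(x_e-x_{0,e})}K^{\kappa_0}_{x_{0,e}}$ pointwise, and so $P_\theta(\bfa)/P_{\theta_0}(\bfa)\ge e^{-|\bfx_0|-N}$.
By \eqref{eq:tails},
\[
Z(U)\ge e^{-|\bfx_0|-N}\,(2n)^{-n}\,k^{-N-1}\,e^{-\Lambda(\kappa_0+1)^2}\,G_n(2|\bfx_0|+N)\ge e^{-k\eps_k^2/16},
\]
provided the constant in $\eps_k$ is large enough.
Lemma~\ref{lem:test} with $J=1$ and $h=\eps_k$ now bounds the posterior probability in question by $ne^{-k\eps_k^2/16}\le e^{-n}$.
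The last claim follows from Lemma~\ref{lem:separation}.
\qed

\subsection{Two lemmas on a distant clade}

Suppose that an edge of length $x_*$, the stem, separates $F=\{\sa,\sbb,\scc,\sd\}$ from the other leaves.
Let $\phi$ be the rooted subtree on $F$, with its six branch lengths.
Split the data into three parts: the sequences $y$ outside $F$, the sequence $\beta$ at leaf $\sbb$, and the patterns $\xi=(\xi_1,\dots,\xi_k)$.
The pattern at a site is $(a_\sa-a_\sbb,\ a_\scc-a_\sbb,\ a_\sd-a_\sbb)\in H^3$.
Its law $\pi_\phi$ depends only on $\kappa$ and on the unrooted version of $\phi$.
For a probability vector $\hat\pi$ on $H^3$, which will be the empirical law of the patterns, put
\[
\ell(\phi)=\sum_{z\in H^3}\hat\pi(z)\log\pi_\phi(z).
\]

\begin{lem}\label{lem:stem}
Let $\theta$ be a parameter of this form with $\kappa\ge1$.
If $x_*\ge\gamma^{-1}\log k$ and $k\ge6$, then
\[
P_\theta(\bfa)\ge c\,4^{-k}P_\theta(y)e^{k\ell(\phi)}.
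\]
Suppose $\theta_0$ is also of this form, with $\kappa_0\ge1$ and stem length $x_{0,*}$, and let $B$ be a set of such parameters.
With probability at least $1-1/n$,
\[
\int_BP_\theta(\bfa)\,\Pi(\rmd\theta)\le n\,4^{-k}\exp\big(3ke^{-\gamma_0x_{0,*}}\big)\int_BP_\theta(y)e^{k\ell(\phi)}\,\Pi(\rmd\theta).
\]
\end{lem}

The next lemma says that every sufficiently underestimated ratio prefers the same false quartet.
Define $\pi_\star(g,h,0)=K^{\kappa_0}_p(g)K^{\kappa_0}_p(h)$, and let $\pi_\star$ vanish elsewhere.

\begin{lem}\label{lem:quartet}
There is an absolute constant $c_0$ such that the following holds.
Suppose $1\le\kappa\le\kappa_0/2$, $p\le c_0\kappa_0^{-4}$, and $\hat\pi\ge(1-p^4)\pi_\star$.
Then there is a box in $(0,1)^6$ with sides $p^7$ such that, at the ratio $\kappa$,
\[
\ell(\phi')\ge\ell(\phi)+3p^3
\]
whenever $\phi'$ has topology $((\sa,\scc),(\sbb,\sd))$ and lengths in the box, and $\phi$ does not display $\sa\scc|\sbb\sd$.
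\end{lem}

\subsection{Proof of Theorem \ref{thm:lower}}

We take $A\ge10$ and fix its value in Step~2.
The tree $T_0$ has depth at most two, and $1\le\gamma_0t_i\le s$ for $i\le m$.
Every edge satisfies $p^6\le\gamma_0x_{0,e}\le\max\{2s,4\log(1/p)\}$.
Hence $\theta_0\in\calC_n(R)$, and (a) follows from Lemma~\ref{lem:separation}.
Note also that $k\le n^2$ and $|\bfx_0|\le7An\log n$.

\paragraph{Step 1: a short tree with the wrong ratio has large evidence.}
Call the six edges of the subtree on $F$ \emph{short}, and all other edges \emph{long}.
Let $U$ consist of the parameters with topology $T_0$ such that
\begin{gather*}
\kappa+2-4(\kappa_0+2)/A\in[0,1],\\
x_e\in[x_{0,e},2x_{0,e}]\ \text{ on short edges},\qquad
\gamma x_e-\gamma_0x_{0,e}\in[0,n^{-2}]\ \text{ on long edges}.
\end{gather*}
On $U$ we have $2\le\kappa\le\kappa_0$, and $4x_{0,e}/A\le x_e\le5x_{0,e}/A+1$ on long edges.
Thus $|\bfx|\le40n\log n$.
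By \eqref{eq:tails}, $\Pi(U)\ge e^{-Cn\log n}$, where $C$ does not depend on $A$.

On a long edge, all entries of both kernels are at least $(1-e^{-1})/4$.
By \eqref{eq:kernel}, corresponding entries differ by at most $n^{-2}+2e^{-4x_{0,e}/A}$.
The quantity $e^{-4x_{0,e}/A}$ is at most $(p/i)^4$ if $x_{0,e}\ge t_i$.
It is at most $p^4$ on the stem, whose length is $(\kappa_0+2)\log(1/p)$.
The long edges therefore contribute at most $C(n^{-3}+p^8)$ to the sum in Lemma~\ref{lem:evidence}.
By \eqref{eq:facts}, the short edges contribute at most $Cp$.
Since $kp\le n$, with high probability
\begin{equation}\label{eq:evidence}
Z(T_0)\ge e^{-C_1n\log n},
\end{equation}
for a constant $C_1$ which does not depend on $A$.

\paragraph{Step 2: the bulk forces the wrong ratio.}
Let $\calE$ be the set of parameters whose tree has an edge separating $F$ from the bulk, and agrees with $T_0$ when restricted to the bulk.
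It contains at most $30n$ topologies, including $T_0$.
Write $\theta\in\calE$ as $(\omega,x_*,\phi)$.
Here $\omega$ lists $\kappa$, the bulk edge to which the stem attaches, and the lengths of all edges outside the stem and $\phi$.
Let $|\omega|$ be the sum of those lengths, and put
\[
\calG=\{\theta\in\calE:\ 1\le\kappa\le\kappa_0/2,\ |\omega|\ge n/2\}.
\]
We claim that with high probability
\begin{equation}\label{eq:good}
Z(\calE\setminus\calG)\le e^{-n\log n}Z(T_0).
\end{equation}

Consider the pairs $(i,i+1)$ with $i$ odd and $\sqrt n\le i<m$.
There are at least $0.45n$ of them, and their paths are edge-disjoint under every $\theta\in\calE$.
For each pair, the true distance $d_0$ satisfies $d_0\ge\frac32A\log n$ and $3\le\gamma_0d_0\le3s$.
The true correlations satisfy $\rho^{(2)}\le(\rho^{(1)})^2\le\rho^{(1)}/4$.
Put $h=e^{-3s}/4$.
By Lemma~\ref{lem:test}, the parameters with at least $n/10$ of these pairs $h$-mismatched have $Z\le ne^{-nkh^2/80}$.
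This is at most $e^{-(C_1+2)n\log n}$, because $k\ge R^{19}$.

Every other $\theta\in\calE$ has at least $n/3$ pairs which are not mismatched.
For such a pair, at distance $d$ under $\theta$,
\[
\tfrac34e^{-\gamma_0d_0}\le e^{-\gamma d}\le\tfrac54e^{-\gamma_0d_0},\qquad e^{-\gamma'd}\le\tfrac12e^{-\gamma_0d_0}.
\]
It follows that $\gamma'>\gamma$, which means $\kappa>1$.
It also follows that $\gamma d\ge\frac{11}{12}\gamma_0d_0\ge\frac{11}4$.
Hence $d\ge2$ and $|\omega|\ge n/2$.

If in addition $\kappa>\kappa_0/2$, then $\gamma<2\gamma_0$ and $d\ge\frac23A\log n$.
In that case $|\bfx|\ge An\log n/5$.
Since $\bbE_{\theta_0}[Z(B)]=\Pi(B)$, Markov's inequality and \eqref{eq:tails} give, with high probability,
\[
Z(|\bfx|\ge An\log n/5)\le n\exp(Cn-\lambda An\log n/10).
\]
Choose $A$ so that $\lambda A/10\ge C_1+3$.
Then \eqref{eq:good} follows from \eqref{eq:evidence}.

\paragraph{Step 3: the wrong ratio selects the wrong quartet.}
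Under $\theta_0$, the law of a pattern is at least $e^{-4p^5}\pi_\star$ pointwise, as is seen by asking for no mutations on the four edges of length $p^5$.
The sixteen nonzero values of $\pi_\star$ are at least $p^3$.
Since $kp^{16}\to\infty$, Hoeffding's inequality shows that the empirical law satisfies $\hat\pi\ge(1-p^4)\pi_\star$ with high probability.

Let $V$ and $W$ be the integrals of $P_\theta(\bfa)\Pi(\rmd\theta)$ over the parts of $\calG$ which do and do not display $\sa\scc|\sbb\sd$, respectively.
Let $S(\kappa)$ be the supremum of $e^{k\ell(\phi)}$ over all $\phi$ which do not display it.
Membership of $\calG$ and the probability $P_\theta(y)$ depend only on $\omega$.
Integrating over the values of $\omega$ allowed in $\calG$, put
\[
I=\int S(\kappa)\,P_\omega(y)\,\frac{w(\kappa)G_n(|\omega|)}{|\TTT_n|}\,\rmd\omega .
\]
For such $\omega$, Assumption~\ref{asm:prior} gives $e^{-\Lambda L}\le G_n(|\omega|+L)/G_n(|\omega|)\le e^{-\lambda L}$ for $L\ge0$.

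There are 15 rooted topologies on $F$, and seven lengths to integrate out.
The second part of Lemma~\ref{lem:stem} therefore gives, with high probability,
\[
W\le15\lambda^{-7}\,n\,4^{-k}e^{3kp^4}I.
\]
To bound $V$ from below, restrict $\phi$ to the box of Lemma~\ref{lem:quartet} and $x_*$ to $[\log^2n,\log^2n+1]$.
Then $\gamma x_*\ge\gamma_0\log^2n\ge\log k$, so the first part of Lemma~\ref{lem:stem} gives
\[
V\ge c\,4^{-k}\,e^{-\Lambda(\log^2n+7)}\,p^{42}\,e^{3kp^3}I.
\]
Since $kp^3\ge\log^{19}n$, we obtain $W/V\le e^{-kp^3}$.
Together with \eqref{eq:good} and $kp^3\le n$, this yields
\begin{equation}\label{eq:conditional}
\Pi(\calE\cap\{T\text{ does not display }\sa\scc|\sbb\sd\}\mid\bfa)\le2e^{-kp^3}\,\Pi(\calE\mid\bfa).
\end{equation}
The event on the left contains $T_0$.
Some topology in $\calE$ has posterior probability at least $\Pi(\calE\mid\bfa)/(30n)$, which exceeds the right-hand side.
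This proves (b).

\paragraph{Step 4: removing the conditioning.}
Suppose $k\ge C_0e^{10s}n\log n$, and put $h=e^{-5s}/20$.
For large $C_0$, Lemma~\ref{lem:test} with $J=1$ and \eqref{eq:evidence} show that the posterior probability of having any $h$-mismatched pair is at most $e^{-n\log n}$.
In view of \eqref{eq:conditional}, it remains to show that a parameter $\theta$ with no such pair lies in $\calE$.
Measure distances in its tree by $\delta_{ij}=\gamma d_{ij}$.

For bulk leaves with $|i-j|\le3$, the true value of $\delta_{ij}$ is at most $5s$.
Hence $\delta_{ij}$ is within $0.06$ of that value.
The internal edge of the true quartet $i,i+1\,|\,i+2,i+3$ has length at least one in these units.
By the four-point condition, $T$ displays all these quartets.
They force leaf $i+3$ to attach to the pendant edge of leaf $i+2$ in the restriction of $T$ to $\{1,\dots,i+2\}$.
By induction, $T$ agrees with $T_0$ on the bulk.

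Any two leaves in $F$ have $\delta_{ij}\le1$.
A leaf in $F$ and a bulk leaf have true correlation at most $p^4$, and $p\le n/k\le h$.
Their correlation under $\theta$ is thus at most $2h$, so $\delta_{ij}\ge5s+2$.
Every vertex of the subtree spanned by the bulk lies on a path between consecutive bulk leaves, and so is within $3s+1$ of a bulk leaf.
Every vertex of the subtree spanned by $F$ is within $1$ of $\sbb$.
The two subtrees are therefore disjoint, and $\theta\in\calE$.
\qed

\subsection{Proofs of Corollaries \ref{cor:fixed} and \ref{cor:sharp}}

For Corollary~\ref{cor:fixed}, fix $\kappa_0\ge\max\{A,400A/\eps\}$ and $p=c_0\kappa_0^{-4}$.
The infinite tree does not depend on $n$, and $R^{19}=O(n^{304A/\kappa_0}\log^{19}n)$ is eventually less than $n^\eps$.
Apply Theorem~\ref{thm:lower}.

In Corollary~\ref{cor:sharp}, part (a) follows from Lemma~\ref{lem:separation}.
Part (b) follows from Theorem~\ref{thm:upper}, because $|\bfx_0|\le n\log^2n$ on $\calC_n$ for large $n$.
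For (c), apply Theorem~\ref{thm:lower} with $\kappa_0=\log n$ and $p=(\log n)^{-5}$.
Then $s$ is constant and $R=O(\log^{31}n)$.
\qed

\subsection{Proof of Theorem \ref{thm:kingman}}

Let $\phi_0$ be the ultrametric tree $((\sa,\sbb),(\scc,\sd))$ with both cherries at height $p$ and root at height $p+p^2$.
We need one more preparatory lemma.

\begin{lem}\label{lem:clock}
Let $\kappa=1$ and $\delta\in(0,1)$, and let $p$ be sufficiently small in terms of $\delta$.
Suppose $\max_z|\hat\pi(z)-\pi_{\phi_0}(z)|\le p^3$.
Let $M$ be concave and increasing with $M(0)=0$, with slope at most $1$ everywhere and at least $\delta$ on $[0,1/2]$.
For an ultrametric tree $\phi$ on $F$ with node heights $h_1,h_2,h_3$, put $\Psi(\phi)=\ell(\phi)-\sum_jM(h_j)$.
Then there is a box in $(0,1/2)^3$ with sides $p^2$ such that
\[
\Psi(\phi')\ge\Psi(\phi)+c\,\delta^2p
\]
whenever $\phi'$ has topology $(((\sa,\sbb),\scc),\sd)$ and heights in the box, and $\phi$ has the topology of $\phi_0$.
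The constant $c$ is absolute.
\end{lem}

Put $\delta=1/(4K)$ and fix a small $p$, depending only on $\delta$.
For the bulk take a balanced binary tree on $m=n-4$ leaves, with node heights in $[1,2]$ and internal edges of length $1/\lceil\log_2n\rceil$.
Join it to $\phi_0$ at height $2\log(1/p)\ge3$.
The two edges at the root form a stem with $e^{-\gamma_0x_{0,*}}\le p^2$.

The true correlation of two leaves is $e^{-8u/3}$, where $u$ is the height of their most recent common ancestor.
Thus correlations within any clade exceed those between the clade and its complement by at least $c/\log n$.
If $k\ge C\log^3n$, Hoeffding's inequality shows that with high probability all these comparisons also hold for $\hat\rho^{(1)}$.
Single linkage then forms every true clade, which proves (a).

For (b), apply Lemma~\ref{lem:evidence} to the trees with topology $T_0$ whose heights are within $n^{-3}$ of the true ones.
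This set has prior probability at least $\exp(-n^2-Cn\log n)$, and $kD\le1$.
Hence $Z(T_0)\ge e^{-2n^2}$ with high probability.

Consider trees in which the root separates $F$ from the bulk, and the bulk has its true rooted topology.
Let $\omega$ list the bulk heights, and let $h_B$ be the largest of them.
Let $Y_B(u)$ and $Y_F(u)$ count the lineages ancestral to the bulk and to $F$ at height $u$.
Call $\omega$ \emph{good} if $Y_B(1/2)\ge n/4$.

A rooted binary tree with $j$ leaves contains $\lfloor j/2\rfloor$ edge-disjoint paths between leaves: pair leaves from the bottom up, passing at most one unpaired leaf to each parent.
So if $\omega$ is not good, there are at least $(m-n/4)/2\ge n/4$ bulk pairs with edge-disjoint paths of length at most $1$.
Their true distances are at least $2$, so they are $\frac16$-mismatched.
By Lemma~\ref{lem:test}, these trees have $Z\le ne^{-nk/1152}\le ne^{-3n^2}$, and so posterior probability at most $ne^{-n^2}$.

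Let $h_*$ be the height of the root, and put $M(h)=k^{-1}\int_0^hY_B(u)\,\rmd u$.
For good $\omega$, this function satisfies the conditions of Lemma~\ref{lem:clock}.
Below the root,
\[
\binom{Y_B+Y_F}2=\Big[\binom{Y_B}2+Y_B-1\Big]+Y_B(Y_F-1)+\binom{Y_F}2+1 .
\]
The prior density is therefore
\[
G(\omega)\exp\Big(-k\sum_{j=1}^3M(h_j)-\int_0^\infty\binom{Y_F(u)}2\rmd u-h_*\Big)
\]
for a function $G$ of $\omega$ alone.
Let $W$ and $V$ be the integrals of $P_\theta(\bfa)\Pi(\rmd\theta)$ over trees with good $\omega$ and with topology $((\sa,\sbb),(\scc,\sd))$ and $(((\sa,\sbb),\scc),\sd)$ on $F$, respectively.
Let $S(\omega)$ be the supremum of $e^{k\Psi(\phi)}$ over the first topology, and put
\[
I=\int_{\text{good}}S(\omega)P_\omega(y)G(\omega)e^{-h_B}\,\rmd\omega.
\]
Since $\int\binom{Y_F}2\ge\max_jh_j$, the integrals over the heights in $F$ and over $h_*$ converge.
Lemma~\ref{lem:stem} gives $W\le Cn4^{-k}e^{3kp^2}I$ with high probability.

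The condition on $\hat\pi$ in Lemma~\ref{lem:clock} holds with high probability, because $p$ is fixed and $k\to\infty$.
Restricting $\phi$ to the box in that lemma, and $h_*-h_B$ to $[\log k,\log k+1]$, gives
\[
V\ge c\,4^{-k}k^{-1}p^6e^{c\delta^2pk}I.
\]
For $p$ small enough in terms of $\delta$, it follows that $\Pi(T_0\mid\bfa)\le W/V+ne^{-n^2}\le e^{-cn}$.
\qed

\section{Proofs of technical lemmas}\label{sec:technical}

\subsection{Proof of Lemma \ref{lem:test}}

Let $\calD$ be the event that all empirical correlations are within $h/2$ of their true values.
Hoeffding's inequality gives $P_{\theta_0}(\calD^c)\le2n^2e^{-kh^2/8}$.
Let $\theta\in B$.
On $\calD$, each mismatched pair has an empirical correlation which differs from its mean under $\theta$ by at least $h/2$, in a prescribed direction.
Differences of alleles along edge-disjoint paths are independent under $\theta$, so $P_\theta(\calD)\le e^{-Jkh^2/8}$.
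By Fubini's theorem, $\bbE_{\theta_0}[Z(B)\mathbf 1_\calD]\le e^{-Jkh^2/8}$.
Markov's inequality completes the proof.
\qed

\subsection{Proof of Lemma \ref{lem:evidence}}

The alleles at a site are a function of the uniform root allele and the independent edge increments.
The data processing inequality for $\chi^2$ therefore gives, for $\theta\in U$,
\[
\bbE_{\theta_0}\Big[\frac{P_{\theta_0}(\bfa)}{P_\theta(\bfa)}\Big]\le\prod_e\big(1+\chi^2(K^{\kappa_0}_{x_{0,e}}\,\|\,K^\kappa_{x_e})\big)^k\le e^{kD}.
\]
By convexity of $z\mapsto1/z$, we get $\bbE_{\theta_0}[\Pi(U)/Z(U)]\le e^{kD}$.
Now apply Markov's inequality.
\qed

\subsection{Proof of Lemma \ref{lem:separation}}

Leaves at most eight edges apart in $T_0$ have true correlation at least $R^{-8}$.
For such leaves, $\gamma d_{ij}$ is within $1/(7R)$ of its true value.
By the four-point condition, $T$ displays every quartet of $T_0$ whose leaves are pairwise at most eight edges apart.

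Root $T_0$ at an internal vertex.
For each subtree $S$ hanging from an edge, let $r(S)$ be the leaf of $S$ fewest edges from its root, with ties broken by label.
Then $r(S)$ is within two edges of the root of $S$.
Start with the three subtrees at the root of $T_0$, and let $X$ be the set of their three representatives.
Repeatedly replace a current subtree $S$ by its children $S'$ and $S''$, named so that $r(S')=r(S)$, and add $r(S'')$ to $X$.
We claim that $T$ and $T_0$ always agree on $X$.

Let $v$ be the vertex from which $S$ hangs.
In each of the other two directions from $v$, the set $X$ already contains a leaf within four edges of $v$.
Indeed, take the representative of a sibling of $S$, and that of the other sibling or of a sibling of the parent subtree.
Call these leaves $i$ and $j$.
The four leaves $r(S'),r(S''),i,j$ are pairwise at most eight edges apart, so $T$ displays $r(S')r(S'')|ij$.
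This forces $r(S'')$ to attach to the pendant edge of $r(S)$ in the restriction of $T$ to $X$, as it does in $T_0$.
The claim follows, and in the end $T=T_0$.

If $k\ge CR^{18}\log n$, then with high probability all empirical correlations are within $R^{-9}/32$ of their true values.
The parameter defining $\hat T$ then satisfies the hypothesis of the lemma.
\qed

\subsection{Proof of Lemma \ref{lem:stem}}

The patterns are functions of the increments in $\phi$, so they are independent of $y$.
Hence
\[
P_\theta(\bfa)=P_\theta(y)\,e^{k\ell(\phi)}\,P_\theta(\beta\mid y,\xi).
\]
At each site, the allele at $\sbb$ is the sum of the stem increment and another variable.
The stem increment is independent of that variable, $y$ and $\xi$ jointly.
By \eqref{eq:kernel}, the conditional probabilities of the allele at $\sbb$ thus lie between $\frac14(1-3e^{-\gamma x_*})$ and $\frac14(1+3e^{-\gamma x_*})$.
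This proves the first claim.

Given $(y,\xi)$, the ratio $P_\theta(\beta\mid y,\xi)/P_{\theta_0}(\beta\mid y,\xi)$ has mean one under $\theta_0$.
Fubini's theorem and the conditional Markov inequality give, with probability at least $1-1/n$,
\[
\int_BP_\theta(\bfa)\,\Pi(\rmd\theta)\le n\,P_{\theta_0}(\beta\mid y,\xi)\int_BP_\theta(y)e^{k\ell(\phi)}\,\Pi(\rmd\theta).
\]
The upper bound on the conditional probabilities, applied to $\theta_0$, proves the second claim.
\qed

\subsection{Proof of Lemma \ref{lem:quartet}}

All constants in this proof and the next are absolute.
If an event has probabilities $\alpha$ and $\alpha'$ under laws $P$ and $P'$, then $\KL(P\|P')\ge\alpha\log(\alpha/\alpha')-\alpha+\alpha'$.
Consequently, if $\KL(P\|P')=O(p)$, then
\begin{equation}\label{eq:kl}
\alpha=O(p)\ \Longrightarrow\ \alpha'=O(p),\qquad\qquad \alpha\ge p/2\ \Longrightarrow\ \alpha'\ge cp.
\end{equation}
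Write $K^0=K^{\kappa_0}_p$ and $K_x=K^\kappa_x$.
By \eqref{eq:facts} and $q_{\kappa_0}\le3q_\kappa$,
\begin{equation}\label{eq:ratio}
K^0(g)/K_x(g)\le C\qquad\text{for all }g\in H\text{ and }x\ge cp,
\end{equation}
and $\KL(K^0\|K_p)=O(p)$.
Put $b(x)=\sum_gK^0(g)\log K_x(g)$.
By \eqref{eq:kl}, every $x$ with $b(x)\ge b(p)$ lies in an interval $[cp,Cp]$.
So $b$ has a maximizer $t$ in this interval.
Let $\ell_\star$ denote $\ell$ with $\hat\pi$ replaced by $\pi_\star$.

\paragraph{The other two quartets.}
We show that $\ell_\star(\phi)\le2b(t)$ if $\phi$ displays $\sa\sbb|\scc\sd$.
The case $\sa\sd|\sbb\scc$ is symmetric, because $a_\sbb=a_\sd$ under $\pi_\star$.
Let $x_\sa$ and $x_\scc$ be the pendant lengths at $\sa$ and $\scc$.
Let $\eta$ be the total length of the three edges between $\sbb$ and $\sd$.
We may assume that $\ell_\star(\phi)\ge2b(t)$, so that $\KL(\pi_\star\|\pi_\phi)=O(p)$.

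The event $a_\sbb\ne a_\sd$ has probability zero under $\pi_\star$, so \eqref{eq:kl} gives $\eta=O(p)$.
The event $a_\sa\ne a_\sbb=a_\scc=a_\sd$ has probability at least $p/2$ under $\pi_\star$, and at most $x_\sa+\eta^2$ under $\pi_\phi$.
Hence $x_\sa\ge cp$, and likewise $x_\scc\ge cp$.

If $a_\sbb=a_\sd$, then the three increments between $\sbb$ and $\sd$ all vanish, or at least two of them are nonzero.
Thus
\[
\pi_\phi(g,h,0)\le K_\eta(0)K_{x_\sa}(g)K_{x_\scc}(h)+\eta^2 .
\]
Taking logarithms and using \eqref{eq:ratio}, we obtain for small $p$
\[
\ell_\star(\phi)\le\log K_\eta(0)+b(x_\sa)+b(x_\scc)+C\eta^2\le2b(t)-\eta/2+C\eta^2\le2b(t).
\]

\paragraph{The false quartet.}
For $0\le u\le t/2$, let $\phi_u$ have topology $((\sa,\scc),(\sbb,\sd))$.
Give length $u$ to the edge above $(\sa,\scc)$, length $t-u$ to the pendant edges at $\sa$ and $\scc$, and length zero to the other three edges.
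Then $\ell_\star(\phi_0)=2b(t)$ at $u=0$, and
\[
\pi_{\phi_u}(g,h,0)=\sum_{z\in H}K_u(z)K_{t-u}(g+z)K_{t-u}(h+z).
\]
Since $\partial_xK_x(g)=\sum_{z\ne0}q_\kappa(z)[K_x(g+z)-K_x(g)]$, the derivative of this expression at $u=0$ is
\[
\sum_{z\ne0}q_\kappa(z)\,[K_t(g+z)-K_t(g)]\,[K_t(h+z)-K_t(h)].
\]
Therefore
\[
\frac{\rmd}{\rmd u}\ell_\star(\phi_u)\Big|_{u=0}=\sum_{z\ne0}q_\kappa(z)\,(r(z)-1)^2,
\qquad r(z)=\sum_gK^0(g)\frac{K_t(g+z)}{K_t(g)} .
\]
That misspecification can look like a shared latent effect is familiar from score tests; compare \citet{chesher}.

By \eqref{eq:facts} and \eqref{eq:ratio}, only the term $g=z$ matters to leading order:
\[
r(z)=\frac{p\,q_{\kappa_0}(z)}{t\,q_\kappa(z)}+O(p).
\]
The leading terms for $z=\tau$ and $z=\nu_1$ have ratio $\kappa_0/\kappa\ge2$, so one of them is at least $1/3$ away from $1$.
The derivative is thus at least $1/(16(\kappa_0+2))$.

On the support of $\pi_\star$ we have $\pi_{\phi_u}\ge cp^2/\kappa_0^2$ and $\pi_\star/\pi_{\phi_u}\le C$.
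The first two derivatives of $\pi_{\phi_u}$ in $u$ are bounded.
Hence the second derivative of $\ell_\star(\phi_u)$ is at most $C\kappa_0^2/p^2$ in absolute value.
Taking $u$ to be a small multiple of $p^2/\kappa_0^3$ gives, for small enough $c_0$,
\[
\ell_\star(\phi_u)\ge2b(t)+cp^2\kappa_0^{-4}\ge2b(t)+4p^3 .
\]

\paragraph{Perturbation.}
Obtain the box by adding a number in $[p^7,2p^7]$ to each of the six lengths of $\phi_u$.
For $\phi'$ in the box, every pattern probability changes by at most $12p^7$.
Those on the support of $\pi_\star$ were at least $p^3$, so $\ell_\star(\phi')\ge\ell_\star(\phi_u)-Cp^4$.
All 64 patterns now have probability at least $p^{11}$, by \eqref{eq:facts} for the edges at $\sa$, $\scc$ and $\sd$.
Write $\hat\pi=(1-p^4)\pi_\star+p^4\pi'$ for a probability vector $\pi'$.
Then
\[
\ell(\phi')\ge(1-p^4)\big(2b(t)+4p^3-Cp^4\big)-11p^4\log(1/p),\qquad \ell(\phi)\le(1-p^4)\,2b(t),
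\]
and the lemma follows.
\qed

\subsection{Proof of Lemma \ref{lem:clock}}

Consider a quartet whose unrooted version has total length $L=O(p)$ and pendant lengths $x_1,\dots,x_4\ge cp$.
The constant pattern has probability $1-L+O(p^2)$.
Each of the three patterns in which only the $i$th leaf differs from the others has probability $x_i/3+O(p^2)$.
Every pattern has probability at least $cp^3$.
Under $\hat\pi$, the first two kinds of pattern have probabilities $1-4p+O(p^2)$ and $p/3+O(p^2)$, and the rest have probability $O(p^2)$.
Therefore
\begin{equation}\label{eq:poisson}
\ell(\phi)=p\sum_{i=1}^4\log(x_i/3)-L+O(p^2\log(1/p)).
\end{equation}

Choose $\phi$ with the topology of $\phi_0$ such that $\Psi(\phi)\ge\Psi(\phi_0)$ and $\Psi(\phi)$ is within $p^2$ of the supremum over that topology.
Then $\KL(\hat\pi\|\pi_\phi)\le\KL(\hat\pi\|\pi_{\phi_0})+6p=O(p)$.
Apply \eqref{eq:kl} to the event of a nonconstant pattern, and then to the events that a single leaf differs.
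This shows that all heights of $\phi$ lie in an interval $[cp,Cp]$, so \eqref{eq:poisson} applies.

Let $h_1,h_2$ be the heights of the cherries, $h_3$ that of the root, and $h=(h_1+h_2)/2$.
The total length is $4h+(2h_3-h_1-h_2)\ge4h+|h_1-h_2|$.
Two of the heights are at least $h$, so $\sum_jM(h_j)\ge3M(h)-|h_1-h_2|/2$.
By \eqref{eq:poisson} and concavity of the logarithm,
\[
\Psi(\phi)\le\Psi_\star+O(p^2\log(1/p)),\qquad\text{where }\Psi_\star=4p\log(h/3)-4h-3M(h).
\]

Let $2p^2\le u\le h/2$.
Let $\phi'$ have topology $(((\sa,\sbb),\scc),\sd)$, with its three heights in
\[
[h-u,\,h-u+p^2]\times[h-u+p^2,\,h-u+2p^2]\times[h+u,\,h+u+p^2].
\]
Up to $O(p^2)$, its unrooted pendant lengths are $h-u$, $h-u$, $h-u$ and $h+3u$, and its total length is $4h$.
Concavity and the lower bound on the slope give $2M(h-u)+M(h+u)\le3M(h)-\delta u$.
Also, $p\,[3\log(1-u/h)+\log(1+3u/h)]\ge-Cu^2/p$.
Hence
\[
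\Psi(\phi')\ge\Psi_\star+\delta u-Cu^2/p-O(p^2\log(1/p)).
\]
Take $u$ to be a small multiple of $\delta p$, and then $p$ small enough in terms of $\delta$.
\qed

\end{document}
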